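# Exact almost sure remainder and central limit theorem for quadratic variations of Gaussian processes

Claude

*Autonomous unpublished manuscript*

Bégyn proposed an almost sure asymptotic expansion for the second-order quadratic variations of a Gaussian process. We find the exact size of its random remainder, under weaker assumptions than his. The remainder obeys a law of the single logarithm, with an explicit constant strictly smaller than the standard deviation in the central limit theorem. More generally, we compute its upper limit for every normalization and along every subsequence. This gives a necessary and sufficient condition for the expansion, which corrects the published one. The central limit theorem holds under the same assumptions. When the variance of the increments converges at a polynomial rate, we also determine all upper and lower classes.

## Introduction

The almost sure convergence of quadratic variations of Gaussian processes is classical; see Klein and Giné [7] and the references there. For second-order variations, Bégyn [3] stated an almost sure expansion and, under further assumptions, proved a central limit theorem. Viitasaari [16] later gave general criteria for almost sure convergence and for asymptotic normality. Kubilius [9] proved a bivariate central limit theorem in which convergence of the variances is a hypothesis. For the almost sure remainder we know only of upper bounds, of order $\sqrt{\log n/n}$; see Kubilius and Mishura [10] for fractional Brownian motion. The laws of the iterated logarithm in [2] concern partial sums of one fixed sequence, and do not apply when the whole grid changes with $n$.

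Let $Z_n$ be the centered variation on the grid of step $1/n$, normalized so that $Z_n\to\mathcal N(0,\sigma^2)$. We show that $Z_n$ has two components, with variances $\kappa^2+\tau^2=\sigma^2$. The first is the average over all shifts of the grid, and it varies slowly with $\log n$. The second is due to sampling, and it behaves like a white noise in $n$. As a result, almost surely,
$$\limsup_{n\to\infty}\frac{Z_n}{\sqrt{2\log n}}=\tau<\sigma ,$$
and, under a rate assumption,
$$\limsup_{n\to\infty}\Big(Z_n-\tau\sqrt{2\log n}-\kappa\sqrt{2\log\log n}\Big)=0 .$$

Two ideas are borrowed. We pass from quadratic forms to Gaussian variables by the interpolation used for maxima of Wiener functionals by Nourdin, Peccati and Viens [13] and Koike [8]. Our comparison sequence is a two-level random energy model in the sense of Derrida [5].

Section 1 fixes the notation and the assumptions. Section 2 states the results and Section 3 proves them. Section 4 treats examples.

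## 1. Notation

Let $X=\{X_t;t\in[0,1]\}$ be a Gaussian process with mean $M_t$ and continuous covariance $R$. Put
$$\Delta_hX_t=X_{t+h}+X_{t-h}-2X_t,\qquad v(t,h)=\operatorname{Var}\Delta_hX_t,\qquad V_n(X)=\sum_{k=1}^{n-1}(\Delta_{1/n}X_{k/n})^2 .$$
The letters $K$ (large) and $c$ (small) denote positive constants that may change at each occurrence. The standard normal tail is $\bar\Phi$, and "i.o." means "for infinitely many $n$".

Let $\gamma\in\,]0,2[$ and $H=1-\gamma/2$. Let $L$ be slowly varying at $0$, and bounded away from $0$ and $\infty$ on each $[a,1]$, $a>0$. Set $\psi(h)=h^{2H}L(h)$ and fix $0<H_-<H<H_+<1$. By [4, Section 1.5], $\psi(yh)/\psi(h)\to y^{2H}$ locally uniformly in $y>0$ as $h\to0^+$, and
$$K^{-1}y^{2H_-}\le\psi(yh)/\psi(h)\le Ky^{2H_+}\qquad(y\ge1,\ yh\le1).\tag{1}$$
We study
$$Z_n=\sqrt n\,\frac{n^{1-\gamma}}{L(1/n)}\big(V_n(X)-\mathbb EV_n(X)\big)=\frac{V_n(X)-\mathbb EV_n(X)}{\sqrt n\,\psi(1/n)} .$$

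Our standing assumptions are the following.

**(A1)** There is $\beta>1/2$ such that, whenever $h'\le h$ and the increments are defined,
$$|\operatorname{Cov}(\Delta_hX_s,\Delta_{h'}X_t)|\le K\sqrt{\psi(h)\psi(h')}\,\big(1+|s-t|/h\big)^{-\beta}.$$

**(A2)** There is a function $g_0$, not zero almost everywhere, such that
$$\int_h^{1-h}\Big|\frac{v(t,h)}{\psi(h)}-g_0(t)\Big|\,dt\to0\qquad(h\to0^+).$$

**(A3)** Either $X$ is centered, or $M$ is Lipschitz and $\beta>1$.

Only Section 2.3 requires a fourth assumption.

**(A4)** $L\equiv1$, and the integral in (A2) is $O(h^c)$.

We may take $\beta\le2$ and $0\le g_0\le K$. For comparison, Theorem 1 of [3] assumes the following.

**(B1)** $M$ has a bounded derivative. The derivative $\partial^4R/\partial s^2\partial t^2$ is continuous on $]0,1]^2\setminus\{s=t\}$ and bounded there by $K\psi(|s-t|)|s-t|^{-4}$.

**(B2)** Uniformly in $h\le t\le 1-h$,
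$$\frac{v(t,h)}{\psi(h)}=\sum_{i=0}^qg_i(t)\phi(h)^{\nu_i}+o(\phi(h)^{\nu_q}).$$
Here $0=\nu_0<\dots<\nu_q$, $0<\phi(h)\to0$, the $g_i$ are bounded, and $g_0,\dots,g_{q-1}$ are Lipschitz. We write $\phi_n=\phi(1/n)^{\nu_q}$.

**(B3)** If $X$ is not centered, then $n^\gamma L(1/n)\phi_n\to\infty$.

If $g_0\not\equiv0$, then (B1) and (B2) imply (A1)–(A3) with $\beta=2$. Only (A1) needs checking. For $|s-t|\le4h$ it follows from the Cauchy–Schwarz inequality. Otherwise the covariance is the integral of the fourth derivative against two hat functions of masses $h^2$ and $h'^2$. It is then at most $Kh^2h'^2\psi(|s-t|)|s-t|^{-4}$, and (1) concludes.

Let $B$ be a fractional Brownian motion (FBM) of index $H$ on $\mathbb R$, and let
$$r(x)=\mathbb E[\Delta_1B_0\,\Delta_1B_x]=-\tfrac12\big(|x-2|^{2H}-4|x-1|^{2H}+6|x|^{2H}-4|x+1|^{2H}+|x+2|^{2H}\big).$$
Put $g=g_0/(4-2^{2H})$, $\|g\|^2=\int_0^1g^2$, and
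$$\sigma^2=2\|g\|^2\sum_{l\in\mathbb Z}r(l)^2,\qquad\kappa^2=2\|g\|^2\int_{\mathbb R}r(x)^2dx,\qquad\tau^2=\sigma^2-\kappa^2 .$$
The spectral density $p$ of $r$ is a positive multiple of $\sin^4(\xi/2)|\xi|^{-1-2H}$. Hence $\tau^2>0$, since by Parseval's formula
$$\sum_lr(l)^2=2\pi\int_0^{2\pi}\Big(\sum_jp(\xi+2\pi j)\Big)^2d\xi>2\pi\int_{\mathbb R}p^2=\int_{\mathbb R}r^2 .$$

Finally, we need two Gaussian objects. With $\xi_j,\eta_n$ independent standard normal variables, let
$$G_n=\kappa\,\xi_{\lfloor\log_2n\rfloor}+\tau\,\eta_n .$$
Let $f(y)$ be the positive multiple of $\sin^4(e^y/2)\,e^{-(2H+1/2)y}$ with $\int f^2=1$. With $\mathcal B$ a two-sided Brownian motion independent of the $\eta_n$, let
$$W(u)=\int_{\mathbb R}f(y-u)\,d\mathcal B_y,\qquad\varrho(t)=\mathbb E[W(0)W(t)].$$
The process $W$ is stationary with unit variance, $\varrho$ is continuous, and $0\le\varrho(t)\le Ke^{-c|t|}$.

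## 2. The results

### 2.1. Asymptotic expansion

**Theorem 1.** *Assume (A1)–(A3). Let $S\subset\mathbb N$ be infinite and let $0<b_n\to\infty$. Then, almost surely,*
$$\limsup_{n\in S}\frac{Z_n}{b_n}=\limsup_{n\in S}\frac{-Z_n}{b_n}=\limsup_{n\in S}\frac{G_n}{b_n},$$
*and the common value is a constant in $[0,\infty]$. In particular, almost surely,*
$$\limsup_{n\to\infty}\ \pm\sqrt{\frac n{2\log n}}\ \frac{n^{1-\gamma}}{L(1/n)}\big(V_n(X)-\mathbb EV_n(X)\big)=\tau .\tag{2}$$

**Corollary 2.** *Assume (B1)–(B3) and $g_0\not\equiv0$. The expansion*
$$\frac{n^{1-\gamma}}{L(1/n)}V_n(X)=\sum_{i=0}^q\Big(\int_0^1g_i\Big)\phi(1/n)^{\nu_i}+o(\phi_n)\tag{3}$$
*holds with probability one if*
$$\sum_n\exp(-\delta n\phi_n^2)<\infty\quad\text{for every }\delta>0,\tag{4}$$
*and with probability zero otherwise. If $\phi_n$ is nonincreasing, (4) is equivalent to $n\phi_n^2/\log n\to\infty$.*

**Remarks.** (i) Theorem 1 of [3] asserts (3) under the weaker condition $n\phi_n/\log n\to\infty$. This is not correct. FBM, with $q=1$, $g_1=0$ and $\phi_n=n^{-3/4}$, is a counterexample. The exponent in inequality (16) of [3] should contain $\phi_n^2$ in place of $\phi_n$.

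(ii) The dyadic blocks of $(G_n)$ are independent, so the Borel–Cantelli lemmas evaluate the limit in Theorem 1. For instance, $\limsup Z_{2^k}/\sqrt{2\log k}=\sigma$. For $n_k=\lfloor\exp(k^\alpha)\rfloor$ with $0<\alpha<1$, block $j$ contains of the order of $j^{1/\alpha-1}$ terms. The upper limit of $Z_{n_k}/\sqrt{2\log k}$ is then
$$\max\{\kappa x+\tau y:\ x^2\le\alpha,\ x^2+y^2\le1\}=\begin{cases}\kappa\sqrt\alpha+\tau\sqrt{1-\alpha},&\alpha\le\kappa^2/\sigma^2,\\ \sigma,&\alpha\ge\kappa^2/\sigma^2.\end{cases}$$

### 2.2. Central limit theorem

**Theorem 3.** *Assume (A1)–(A3). Then $(Z_n,Z_{2n})$ converges in law to a centered Gaussian vector with both variances equal to $\sigma^2$ and with covariance*
$$\sigma_{12}=2^{1/2-2H}\|g\|^2\sum_{l\in\mathbb Z}\big(r(l-1)+2r(l)+r(l+1)\big)^2 .$$

**Remark.** The central limit theorems of [3] assume an exact asymptotic form for the fourth derivative and a limit for the covariance of adjacent increments (conditions (21) and (23) there). Neither is needed, because (A2) already forces $X$ to look locally like FBM (Lemma 6). The condition $\beta>1/2$ cannot be relaxed to $\beta=1/2$ (Section 4.2).

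### 2.3. Upper and lower classes

**Theorem 4.** *Assume (A1)–(A4). For every sequence $a_n\in\,]-\infty,+\infty]$,*
$$\mathbb P(Z_n>a_n\text{ i.o.})=\mathbb P(-Z_n>a_n\text{ i.o.})=\mathbb P\big(\kappa W(\log n)+\tau\eta_n>a_n\text{ i.o.}\big).$$
*This probability is $0$ or $1$. It equals $1$ if and only if, almost surely,*
$$\sum_n\bar\Phi\Big(\frac{a_n-\kappa W(\log n)}\tau\Big)=\infty.\tag{5}$$

**Corollary 5.** *Assume (A1)–(A4). Let $\varphi\ge2$ be nondecreasing and tend to infinity. Then*
$$\mathbb P\big(Z_n>\tau\sqrt{2\log n}+\kappa\varphi(\log n)\text{ i.o.}\big)$$
*is $0$ or $1$ according as $I(\varphi)=\int^\infty\chi(\varphi(u))e^{-\varphi(u)^2/2}du$ converges or diverges, where*
$$\chi(x)=x^{(1-4H)/(1+4H)}\ \ (H<\tfrac14),\qquad\chi(x)=\sqrt{\log(1+x)}\ \ (H=\tfrac14),\qquad\chi(x)=1\ \ (H>\tfrac14).$$
*In particular, almost surely,*
$$\limsup_{n\to\infty}\Big(Z_n-\tau\sqrt{2\log n}-\kappa\sqrt{2\log\log n}\Big)=0.\tag{6}$$

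**Remark.** Some rate assumption is necessary here. FBM satisfies (A1)–(A3) with $L(h)=1+(1+|\log h|)^{-1/4}$, and with this normalization the left-hand side of (6) is $-\infty$.

## 3. Proofs of the results

If $X$ is not centered, the variables $Z_n$ built from $X$ and from $X-M$ differ by a centered Gaussian variable. By (A1) and (A3), its variance is at most $Kn^{-2}/\psi(1/n)\le Kn^{-c}$. The difference is therefore almost surely $O(n^{-c})$. Such a perturbation does not affect Theorems 1 and 3, nor Theorem 4 (see Step 1 of its proof). So we take $X$ centered, except in the proof of Corollary 2.

For $T\ge1$, we write $\varepsilon(h,T)$ for any quantity that tends to $0$ as $h\to0^+$ for fixed $T$ and that, if (A4) holds, is at most $KT^Kh^c$. We use the following rule:
$$\text{a quantity bounded by }KT^KJ^{-c}+\varepsilon(h,JT)\text{ for all }J=2,4,8,\dots\text{ is an }\varepsilon(h,T).\tag{7}$$
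To see this, let $h\to0$ and then $J\to\infty$. Under (A4), take $J$ of the order of a small negative power of $h$.

### 3.1. Local structure

Let $D(s,t)=\mathbb E(X_t-X_s)^2$. Its square root is a pseudo-distance.

**Lemma 6.** *For $Th\le t\le1-Th$, put*
$$\Theta_{h,T}(t)=\sup_{|x|,|y|\le T}\Big|\frac{D(t+xh,t+yh)}{\psi(h)}-g(t)|x-y|^{2H}\Big|.$$
*Then $\int_{Th}^{1-Th}\Theta_{h,T}(t)\,dt=\varepsilon(h,T)$.*

**Proof.** *Step 1.* We first show, by Marchaud's doubling argument, that
$$D(s,t)\le K\psi(|t-s|).\tag{8}$$
By symmetry it suffices to bound $D(t,t+h)$ for $t\le1/2$ and $h\le1/4$. Since $X_{t+2h}-X_t=2(X_{t+h}-X_t)+\Delta_hX_{t+h}$, (A1) gives
$$D(t,t+h)^{1/2}\le\tfrac12D(t,t+2h)^{1/2}+K\psi(h)^{1/2}.$$
Iterate as long as $2^ih\le1/2$. By (1), this gives
$$D(t,t+h)^{1/2}\le Kh+K\psi(h)^{1/2}\sum_{i\ge0}2^{(H_+-1)i}\le K\psi(h)^{1/2}.$$

Extend $g_0$ by zero outside $[0,1]$. Translations are continuous in $L^1$. Under (A4), (8) gives $|v(t+z,h)-v(t,h)|\le Kh^H|z|^H$. Hence $\|g_0(\cdot+z)-g_0\|_1\le K(h^c+(|z|/h)^H)$ for $|z|\le h$, and we may take $h=|z|^{1/2}$. In all cases,
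$$\sup_{|z|\le Th}\|g_0(\cdot+z)-g_0\|_1=\varepsilon(h,T).\tag{9}$$

*Step 2.* We prove that
$$\int_0^{1-h}\Big|\frac{D(t,t+h)}{\psi(h)}-g(t)\Big|\,dt=\varepsilon(h,1).\tag{10}$$
Let $J\ge2$ be a power of $2$ and $N=J^2$. For $x\ge0$, $y\ge1$ and $x+y\le3N$, set
$$u(x,y)=\frac1{y^2}\Big(\frac{D(t+xh,t+(x+y)h)}{\psi(h)}-g(t)y^{2H}\Big).$$
This is a function of $t\in[0,1-3Nh]$, and all $O$-terms in this step refer to its $L^1(dt)$ norm. The parallelogram identity gives
$$u(x,2y)=\frac{u(x,y)+u(x+y,y)}2-\frac1{4y^2}\Big(\frac{v(t+(x+y)h,yh)}{\psi(h)}-g_0(t)y^{2H}\Big).$$
By (A2) and (9), the last bracket is $O(\varepsilon)$ with $\varepsilon=\varepsilon(h,J)$, uniformly in $x$ and $y$. Iterating, for any power $m$ of $2$ with $x+my\le3N$,
$$u(x,my)=\frac1m\sum_{j=0}^{m-1}u(x+jy,y)+O(\varepsilon).\tag{11}$$

Let $z\in\{0,\dots,J-1\}$ and $y=1+z/N$. Apply (11) with $m=N$, at $x=y$ and at $x=0$, and subtract:
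$$u(N+z,y)-u(0,y)=N\big(u(y,Ny)-u(0,Ny)\big)+O(N\varepsilon).$$
By the triangle inequality for $\sqrt D$, together with (8) and (1),
$$|u(y,Ny)-u(0,Ny)|\le KN^{H_+-2},\qquad|u(x,y)-u(x,1)|\le KJ^{-H_-}.$$
Therefore $u(N+z,1)=u(0,1)+O(J^{-c}+N\varepsilon)$. Average over $z$, and apply (11) with $x=N$, $y=1$, $m=J$:
$$u(0,1)=u(N,J)+O(J^{-c}+N\varepsilon).$$
Now $|u(N,J)|\le KJ^{2H_+-2}$ by (8) and (1). The values $t>1-3Nh$ contribute at most $KNh$ to (10). So rule (7) gives (10).

*Step 3.* In the definition of $\Theta_{h,T}$, round $x$ and $y$ to multiples of $1/J$ in $[-T,T]$. By (8) and (1), this costs at most $KT^2J^{-c}$. There are at most $KT^2J^2$ rounded pairs. Each contributes $\varepsilon(h,JT)$ to the integral, by (9) and by (10) with step $|x-y|h$. Rule (7) concludes. □

### 3.2. Covariances

Let $Y_n(t)=\Delta_{1/n}X_t/\psi(1/n)^{1/2}$. For $\theta\in[0,1[$, define the variation on a shifted grid,
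$$Z_n(\theta)=\frac1{\sqrt n}\sum_{k:\ 1\le k+\theta\le n-1}\Big(Y_n\big(\tfrac{k+\theta}n\big)^2-\mathbb EY_n\big(\tfrac{k+\theta}n\big)^2\Big).$$
Thus $Z_n=Z_n(0)$. The two components of $Z_n$ are
$$\bar Z_n=\int_0^1Z_n(\theta)\,d\theta,\qquad F_n=Z_n-\bar Z_n .$$

Any finite family of the $Z_n(\theta)$ can be written as $\langle Q_n(\theta)\zeta,\zeta\rangle-\operatorname{tr}Q_n(\theta)$, with $\zeta$ a standard Gaussian vector and $Q_n(\theta)$ positive semidefinite. We write $Q_n=Q_n(0)$. Up to its kernel, $Q_n(\theta)$ is unitarily equivalent to $n^{-1/2}\Gamma$, where $\Gamma$ is the covariance matrix of the variables $Y_n((k+\theta)/n)$. By (A1), $|\Gamma_{kl}|\le K(1+|k-l|)^{-\beta}$.

It follows that $\operatorname{tr}Q_n(\theta)\le K\sqrt n$ and $\|Q_n(\theta)\|_{HS}\le K$. Split $\Gamma$ into its entries with $|k-l|\le T$ and the others. This writes $Q_n(\theta)$ as a matrix of operator norm at most $KTn^{-1/2}$ plus one of Hilbert–Schmidt norm at most $KT^{1/2-\beta}$. Take $T=n^{1/4}$; for the second bound below, split $Q_m(\theta')$ with $T=(m/n)^{1/4}$. We obtain, for $n\le m$,
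$$\|Q_n\|\le Kn^{-c},\qquad0\le\operatorname{Cov}(Z_n(\theta),Z_m(\theta'))=2\operatorname{tr}\big(Q_n(\theta)Q_m(\theta')\big)\le K(n/m)^c.\tag{12}$$

For $\lambda>0$, put
$$r_\lambda(x)=\lambda^H\,\mathbb E[\Delta_1B_0\,\Delta_{1/\lambda}B_x],\qquad P_\lambda(x)=2\lambda^{-1/2}\sum_{l\in\mathbb Z}r_\lambda\Big(\frac{l-x}\lambda\Big)^2 .$$
Let $\Lambda\ge1$ and $1/\Lambda\le\lambda\le\Lambda$. FBM satisfies the bound in (A1) on the whole line with $\beta=2$, so $|r_\lambda(x)|\le K(1+|x|/\Lambda)^{-2}$. The Cauchy–Schwarz inequality gives $|r_\lambda(x)-r_\lambda(x')|\le K\Lambda|x-x'|^H$. Hence $P_\lambda$ is $1$-periodic, with supremum and $H$-Hölder constant at most $K\Lambda^K$.

By Plancherel's formula, the mean of $P_\lambda$ over a period is
$$\bar P_\lambda=2\lambda^{1/2}\int r_\lambda^2=\text{const}\cdot\lambda^{2H+1/2}\int_0^\infty\sin^4\frac\xi2\,\sin^4\frac\xi{2\lambda}\ \xi^{-2-4H}d\xi .$$
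The substitution $\xi=e^y$ shows that
$$\|g\|^2\bar P_\lambda=\kappa^2\varrho(\log\lambda).\tag{13}$$

**Lemma 7.** *Let $w_k=n\int_{k/n}^{(k+1)/n}g^2$. Uniformly in $\theta,\theta'$ and in $\lambda=m/n\in[1/\Lambda,\Lambda]$,*
$$\operatorname{Cov}(Z_n(\theta),Z_m(\theta'))=\frac1n\sum_{k=0}^{n-1}w_kP_\lambda\big(\lambda(k+\theta)-\theta'\big)+O(\varepsilon(1/n,\Lambda)).$$

**Proof.** Put
$$s_k=\frac{k+\theta}n,\qquad t_l=\frac{l+\theta'}m,\qquad x_{kl}=n(t_l-s_k),\qquad c_{kl}=\mathbb E[Y_n(s_k)Y_m(t_l)].$$
The covariance equals $2(nm)^{-1/2}\sum_{k,l}c_{kl}^2$. The main term equals $2(nm)^{-1/2}\sum_{k,l}w_kr_\lambda(x_{kl})^2$, with $l$ running over $\mathbb Z$. In both sums the summand is at most $K(1+|x_{kl}|/\Lambda)^{-2\beta}$.

Let $T=J\Lambda$. The pairs with $|x_{kl}|>T$ contribute at most $K\Lambda^KJ^{1-2\beta}$. The indices $k\notin[5T,n-5T]$ contribute at most $K\Lambda^KT/n$.

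For any other pair, and any $t\in[k/n,(k+1)/n]$, the six points involved in $c_{kl}$ lie within $3T/n$ of $t$. With $(\alpha_{-1},\alpha_0,\alpha_1)=(1,-2,1)$,
$$c_{kl}=-\frac{\sum_{i,j}\alpha_i\alpha_jD(s_k+i/n,\,t_l+j/m)}{2\sqrt{\psi(1/n)\psi(1/m)}},\qquad r_\lambda(x)=-\frac{\lambda^H}2\sum_{i,j}\alpha_i\alpha_j\Big|x+\frac j\lambda-i\Big|^{2H}.$$
Since $c_{kl}$, $g$ and $r_\lambda$ are bounded, it follows that
$$|c_{kl}^2-g(t)^2r_\lambda(x_{kl})^2|\le K\Lambda\,\Theta_{1/n,3T}(t)+\varepsilon(1/n,\Lambda).$$
Average over $t$, sum over the at most $3T\Lambda$ values of $l$, and then sum over $k$. By Lemma 6 these pairs contribute $\varepsilon(1/n,J\Lambda)$ to the difference. Rule (7) concludes. □

We write $e_{nm}$ for any quantity that tends to $0$ as $\min(n,m)\to\infty$ and that, if (A4) holds, is $O((nm)^{-c})$.

**Proposition 8.**

(a) $\operatorname{Cov}(Z_n,Z_m)=\kappa^2\varrho(\log(m/n))+\operatorname{Cov}(F_n,F_m)+e_{nm}$.

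(b) $\operatorname{Var}Z_n=\sigma^2+e_{nn}$, $\operatorname{Var}F_n=\tau^2+e_{nn}$, *and* $\operatorname{Cov}(Z_n,Z_{2n})\to\sigma_{12}$.

(c) *For $0<\delta<1$, the number $d(\delta)=\sup_n\#\{m:|\operatorname{Cov}(F_n,F_m)|>\delta\}$ is finite. Under (A4), $d(\delta)\le K\delta^{-K}$.*

**Proof.** Integrate Lemma 7 over $\theta'$, and also do so with $n$ and $m$ exchanged. By (13), when $m/n\in[1/\Lambda,\Lambda]$, each of $\operatorname{Cov}(Z_n,\bar Z_m)$, $\operatorname{Cov}(\bar Z_n,Z_m)$ and $\operatorname{Cov}(\bar Z_n,\bar Z_m)$ equals $\kappa^2\varrho(\log(m/n))+O(\varepsilon(1/n,\Lambda))$. So (a) holds with this error. For other ratios, all the terms in (a) are $O(\Lambda^{-c})$ by (12). Let $\Lambda\to\infty$ or, under (A4), take for $\Lambda$ a small power of $\max(n,m)$. This proves (a).

Lemma 7 with $\lambda=1$ and $\lambda=2$ gives the limits $\|g\|^2P_1(0)=\sigma^2$ and $\|g\|^2P_2(0)$. The latter equals $\sigma_{12}$, because $r_2(l/2)=2^{-H}(r(l-1)+2r(l)+r(l+1))$. Together with (a), this proves (b).

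For (c), use (12) to choose $\Lambda=K\delta^{-K}$ such that only the $m\in[n/\Lambda,\Lambda n]$ can count. For these $m$, the argument above gives
$$\operatorname{Cov}(F_n,F_m)=\frac1n\sum_{k=0}^{n-1}w_k\big(P_\lambda(km/n)-\bar P_\lambda\big)+O(\varepsilon(1/n,\Lambda)).$$
The error is at most $\delta/4$ for $n\ge n_0(\delta)$, where $n_0(\delta)\le K\delta^{-K}$ under (A4). For smaller $n$ the count is at most $\Lambda n_0(\delta)$.

Let $n\ge n_0(\delta)$. Replace $P_\lambda$ by its Fejér mean of degree $J$, which costs at most $K\Lambda^KJ^{-H}$. For a suitable $J\le K\delta^{-K}$ we obtain
$$|\operatorname{Cov}(F_n,F_m)|\le\frac\delta2+K\Lambda^K\sum_{j=1}^J|\hat w(jm)|,\qquad\hat w(a)=\frac1n\sum_{k=0}^{n-1}w_ke^{2\pi iak/n}.$$
The function $\hat w$ is $n$-periodic, and $\sum_{a=1}^n|\hat w(a)|^2\le K$ by Parseval's formula. For fixed $j\le J$, the integers $jm$ are distinct and at most $J\Lambda n$. So $\sum_m|\hat w(jm)|^2\le KJ\Lambda$, and Chebyshev's inequality bounds the count by $K\delta^{-K}$. □

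**Proof of Theorem 3.** For real $a,b$, the variable $aZ_n+bZ_{2n}$ has the form $\sum_i\mu_{i,n}(\zeta_i^2-1)$ with independent standard normal $\zeta_i$. By (12), $\max_i|\mu_{i,n}|\to0$. By Proposition 8(b), the variance converges to $(a^2+b^2)\sigma^2+2ab\sigma_{12}$. Lindeberg's theorem and the Cramér–Wold device conclude. □

### 3.3. Gaussian replacement

**Lemma 9.** *Let $(U_n)$ be a centered Gaussian sequence such that*
$$|\operatorname{Cov}(U_n,U_m)-\operatorname{Cov}(Z_n,Z_m)|\le K(nm)^{-c}.$$
*There is $c_0>0$ such that, for all sequences $a_n\in\,]-\infty,+\infty]$,*
$$\mathbb P(U_n>a_n+n^{-c_0}\text{ i.o.})\le\mathbb P(Z_n>a_n\text{ i.o.})\le\mathbb P(U_n>a_n-n^{-c_0}\text{ i.o.}).$$
*The same holds for $-Z_n$.*

**Proof.** Take $U$ independent of $Z$. Put $\Gamma_{nm}=2\langle Q_n\zeta,Q_m\zeta\rangle$. Its mean is $\operatorname{Cov}(Z_n,Z_m)$. By (12), its variance is at most $8\|Q_nQ_m\|_{HS}^2\le K\max(n,m)^{-c}$. By hypercontractivity, there is $c_0>0$ such that, for every $p\ge2$,
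$$\|\Gamma_{nm}-\operatorname{Cov}(U_n,U_m)\|_p\le K_p(nm)^{-4c_0}.$$

Let $\Psi=e^{-\Sigma}$, where $\Sigma(z)=\sum_{n=N}^{N'}\exp(n^{2c_0}(z_n-a_n))$. Then
$$\sum_{n,m}(nm)^{-2c_0}|\partial_n\partial_m\Psi|\le(\Sigma^2+\Sigma)e^{-\Sigma}\le1 .$$
Gaussian integration by parts, in the form $\mathbb E[Z_nh(\zeta)]=\mathbb E\langle Q_n\zeta,\nabla h(\zeta)\rangle$, gives
$$\frac d{dt}\mathbb E\Psi(\sqrt tZ+\sqrt{1-t}\,U)=\frac12\sum_{n,m}\mathbb E\Big[\partial_n\partial_m\Psi(\sqrt tZ+\sqrt{1-t}\,U)\big(\Gamma_{nm}-\operatorname{Cov}(U_n,U_m)\big)\Big].$$
Consequently,
$$|\mathbb E\Psi(Z)-\mathbb E\Psi(U)|\le\mathbb E\max_{N\le n,m\le N'}(nm)^{2c_0}|\Gamma_{nm}-\operatorname{Cov}(U_n,U_m)|\le K_p\Big(\sum_{n,m\ge N}(nm)^{-2c_0p}\Big)^{1/p}.$$
Fix $p>1/c_0$. Let $N'\to\infty$ and then $N\to\infty$. We find that the series $\sum_n\exp(n^{2c_0}(z_n-a_n))$ converges with the same probability for $z=Z$ and for $z=U$.

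This series diverges if $z_n>a_n$ i.o., and it converges if $z_n\le a_n-n^{-c_0}$ eventually. This proves the right-hand inequality. For the left-hand one, apply the same argument to $a_n+n^{-c_0}$, with $Z$ and $U$ exchanged. Replacing $Q_n$ by $-Q_n$ leaves $\Gamma_{nm}$ unchanged, which gives the last assertion. □

### 3.4. The almost sure remainder

**Proof of Theorem 1.** *Step 1.* For a centered Gaussian sequence $U$ with bounded variances, define
$$\ell_S(U)=\inf\Big\{x>0:\ \mathbb E\sup_{n\in S}(U_n-xb_n)<\infty\Big\}.$$
We claim that $\limsup_{n\in S}U_n/b_n=\ell_S(U)$ almost surely. The upper limit is nonnegative, since $U_n/b_n\to0$ in probability. If the expectation above is finite, the upper limit is at most $x$. Suppose it is infinite. The finite maxima of $U_n-xb_n$ have bounded variances, by the Gaussian Poincaré inequality, and their means tend to infinity. So the supremum is almost surely infinite, and the upper limit is at least $x$. This proves the claim.

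We use the Sudakov–Fernique inequality [1, Theorem 2.2.3]: of two Gaussian vectors with equal means, the one with larger increment variances has the larger expected maximum. It shows that $\ell_S(U)\le\ell_S(U')$ whenever $\mathbb E(U_n-U_m)^2\le\mathbb E(U'_n-U'_m)^2$ on $S$.

Now let $U$ be centered Gaussian with the covariance of $Z$. Apply Lemma 9 with $a_n=xb_n$ on $S$ and $a_n=+\infty$ elsewhere. It gives $\limsup_{n\in S}\pm Z_n/b_n=\ell_S(U)$ almost surely.

*Step 2.* It remains to prove that $\ell_S(U)=\ell_S(G)$. Fix a small $\delta>0$. We color the integers with finitely many colors so that distinct $n,m$ of the same color satisfy:

- $|\operatorname{Cov}(F_n,F_m)|\le\delta$;
- $\kappa^2\varrho(\log(m/n))$ is within $\delta$ of $\kappa^2$ if $\lfloor\log_2n\rfloor=\lfloor\log_2m\rfloor$, and within $\delta$ of $0$ otherwise.

The first property needs only $d(\delta)+1$ colors, by Proposition 8(c) and greedy coloring. For the second, take $J$ large and refine the coloring according to $\lfloor J\log_2n\rfloor$ modulo $J^2$.

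Let $S'$ be an infinite color class of $S$, with finitely many elements removed. By Proposition 8(a) and (b), the covariances of $U$ and $G$ differ by at most $3\delta$ on $S'$. Since $\mathbb E(G_n-G_m)^2\ge2\tau^2$ for $n\ne m$,
$$1-\frac{6\delta}{\tau^2}\le\frac{\mathbb E(U_n-U_m)^2}{\mathbb E(G_n-G_m)^2}\le1+\frac{6\delta}{\tau^2}.$$
By Step 1,
$$(1-6\delta/\tau^2)^{1/2}\ell_{S'}(G)\le\ell_{S'}(U)\le(1+6\delta/\tau^2)^{1/2}\ell_{S'}(G).$$
Take the maximum over the colors and let $\delta\to0$.

Finally, $\xi_{\lfloor\log_2n\rfloor}=O(\sqrt{\log\log n})$ and $\limsup\eta_n/\sqrt{2\log n}=1$ almost surely. This gives (2). □

**Proof of Corollary 2.** Put $b_n=\sqrt n\,\phi_n$. Then (3) says that $Z_n-d_n=o(b_n)$ for a certain deterministic sequence $d_n$.

Suppose $b_n$ is bounded along a subsequence. Then (4) fails. By Theorem 3, $\mathbb P(|Z_n-d_n|\le\delta b_n)\le K\delta+o(1)$ along that subsequence, for every $\delta>0$. So (3) has probability zero.

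Suppose $b_n\to\infty$, so that $1/n=o(\phi_n)$. The Riemann sums of $g_i$ have error $O(1/n)$ for $i<q$. The error is $o(1)$ for $g_q$, which is bounded and, by (B2), continuous on $]0,1[$. The mean $M$ contributes $O(n^{-\gamma}/L(1/n))=o(\phi_n)$ by (B3). Thus $\mathbb EV_n(X)$ satisfies (3), as in [3], and (3) is equivalent to $Z_n/b_n\to0$.

If (4) holds, then $G_n/b_n\to0$ by the Borel–Cantelli lemma, and Theorem 1 gives (3). If (4) fails, then $\sum_n\bar\Phi(xb_n/\tau)=\infty$ for some $x>0$. Given $(\xi_j)$, the events $\{|G_n|>xb_n\}$ are independent, with probabilities at least $\bar\Phi(xb_n/\tau)$. By symmetry $\ell_{\mathbb N}(G)\ge x$, so (3) has probability zero.

The condition $n\phi_n^2/\log n\to\infty$ clearly implies (4). Conversely, suppose $\phi_n$ is nonincreasing and $n\phi_n^2\le K\log n$ for infinitely many $n$. For such $n$, the terms of (4) with index in $[n,2n]$ sum to at least $n^{1-2K\delta}$. So (4) fails for small $\delta$. □

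### 3.5. Upper and lower classes

**Proof of Theorem 4.** *Step 1.* If $t_n-t_n'=O(n^{-c})$, then $\sum\bar\Phi(t_n)$ and $\sum\bar\Phi(t'_n)$ converge together. Indeed, the terms with $t_n>n^c$ are summable in both series, and the other terms have bounded ratios. So the event (5) is unchanged when $a_n$ is modified by $O(n^{-c})$.

For fixed $y_0$, the contribution of $]-\infty,y_0]$ to the integral defining $W(\log n)$ has variance $O(n^{-c})$. It is therefore almost surely $O(n^{-c})$. Hence (5) is a tail event for the increments of $\mathcal B$, and has probability $0$ or $1$.

*Step 2.* Let $(A_n)$ be jointly Gaussian standard variables whose correlations satisfy $\sup_n\sum_m|\rho_{nm}|^p<\infty$ for some $p>1$. We claim that $\mathbb P(A_n>t_n\text{ i.o.})$ is $0$ or $1$ according as $\sum\bar\Phi(t_n)$ converges or diverges.

Only the divergent case needs proof, and we may assume $t_n\ge1$. Put $\pi_n=\bar\Phi(t_n)$ and $s=\sum_{n\le N}\pi_n$. Choose $\delta\le1/2$ with $1/(1+\delta)>1-1/(2p)$. If $|\rho_{nm}|\le\delta$, the normal comparison lemma [11, Theorem 4.2.1] gives
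$$|\operatorname{Cov}(\mathbf 1_{A_n>t_n},\mathbf 1_{A_m>t_m})|\le K|\rho_{nm}|\exp\Big(-\frac{t_n^2+t_m^2}{2(1+\delta)}\Big)\le K|\rho_{nm}|(\pi_n\pi_m)^{1-1/(2p)}.$$
By Hölder's inequality, the sum of these bounds over $n,m\le N$ is at most
$$K\Big(\sum|\rho_{nm}|^p\sqrt{\pi_n\pi_m}\Big)^{1/p}\Big(\sum\pi_n\pi_m\Big)^{1-1/p}\le Ks^{2-1/p}.$$
Each $n$ has a bounded number of $m$ with $|\rho_{nm}|>\delta$, so the other pairs contribute at most $Ks$. The number of exceedances up to $N$ thus has mean $s\to\infty$ and variance $o(s^2)$. This proves the claim.

*Step 3.* Discard finitely many $n$ so that $\operatorname{Var}F_n\ge\tau^2/2$. Let $(A_n)$ be a standard Gaussian sequence, independent of $W$, with the same correlations as $(F_n)$. By Proposition 8(c), it satisfies the hypothesis of Step 2 for $p$ large. Set
$$U_n=\kappa W(\log n)+\tau A_n .$$
By Proposition 8(b) and (12), for $n\le m$,
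$$|\tau^2\operatorname{Cov}(A_n,A_m)-\operatorname{Cov}(F_n,F_m)|\le Kn^{-c}(n/m)^c=Km^{-c}.$$
So Lemma 9 applies to $U$, by Proposition 8(a). Condition on $W$ and use Steps 1 and 2. Both outer probabilities in Lemma 9 then equal the probability of (5). By the Borel–Cantelli lemmas, so does $\mathbb P(\kappa W(\log n)+\tau\eta_n>a_n\text{ i.o.})$. □

**Proof of Corollary 5.** *Step 1.* We show that, as $t\to0^+$, $1-\varrho(t)$ is equivalent to a positive multiple of
$$t^{1+4H}\ \ (H<\tfrac14),\qquad t^2\log(1/t)\ \ (H=\tfrac14),\qquad t^2\ \ (H>\tfrac14).\tag{14}$$
We have $2(1-\varrho(t))=\|f(\cdot+t)-f\|_2^2$. For $H>1/4$ it suffices to note that $f'\in L^2$. Otherwise put $s(\xi)=\sin^4(\xi/2)$ and $\delta=e^t-1$. Up to $O(t)$, the norm $\|f(\cdot+t)-f\|_2$ is a constant times the square root of
$$\int_0^\infty\big(s(\xi+\delta\xi)-s(\xi)\big)^2\xi^{-2-4H}d\xi .$$
For $H<1/4$, substitute $y=\delta\xi$. The integrand is dominated by $K\min(y^2,1)y^{-2-4H}$, and averaging over the fast periodic variable $y/\delta$ gives (14). For $H=1/4$, Taylor's formula shows that the integral is $\delta^2\int_1^{1/\delta}s'(\xi)^2\xi^{-1}d\xi+O(\delta^2)$, which again gives (14).

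We now use the integral test of Qualls and Watanabe [15]; see also [14, Theorem A]. Consider a continuous centered stationary Gaussian process of unit variance, with polynomially decaying correlation $\varrho$. Suppose $2(1-\varrho(t))\sim a(t)^2$ at $0$, with $a$ regularly varying of index in $]0,1]$. Then the process exceeds a nondecreasing function $\varphi\to\infty$ at arbitrarily large times with probability $0$ or $1$, according as
$$\int^\infty\frac{e^{-\varphi(u)^2/2}}{\varphi(u)\,a^{-1}(1/\varphi(u))}\,du$$
converges or diverges. By (14), the test for $W$ is the finiteness of $I(\varphi)$.

*Step 2.* We may assume $\varphi(u)\le u^{1/4}$ for large $u$. Indeed, the general case follows by applying this one to $u^{1/4}$ and to $\min(\varphi,u^{1/4})$. The functions $\varphi\pm2/\varphi$ are nondecreasing, and $I(\varphi\pm2/\varphi)$ is finite exactly when $I(\varphi)$ is. The series in (5) is
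$$\sum_n\bar\Phi\Big(\sqrt{2\log n}+\frac\kappa\tau\big(\varphi(\log n)-W(\log n)\big)\Big).$$

If $I(\varphi)<\infty$, then $W(u)\le\varphi(u)-2u^{-1/4}$ eventually. The terms are then at most $n^{-1}\exp(-c(\log n)^{1/4})$, and the series converges.

If $I(\varphi)=\infty$, then $W(u)>\varphi(u)+2u^{-1/4}$ for arbitrarily large $u$. By (14), the $1/4$-Hölder norm of $W$ on $[j,j+2]$ is integrable. By stationarity it is at most $j$ for large $j$, almost surely. Hence $W-\varphi\ge u^{-1/4}$ on $[u-u^{-6},u]$ for such large $u$. At least $e^uu^{-6}/2$ integers have their logarithm in this interval, and each contributes at least $u^{-1}\exp(-u+cu^{1/4})$. So the series diverges.

Theorem 4 now gives the test. Taking $\varphi(u)=\sqrt{2\log u}\pm\delta$ gives (6). □

## 4. Application to fractional processes

### 4.1. Self-similar processes

Let $R_H$ be the covariance of FBM.

**Proposition 10.** *Let $X$ be centered with $R=aR_H+bR^0$, where $a>0$ and $b\in\mathbb R$. Suppose $R^0$ is a continuous covariance on $[0,\infty[^2$, homogeneous of degree $2H$ and smooth on $]0,\infty[^2$. Then (A1)–(A4) hold with $g=a$, and*
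$$n^{2H-1}\mathbb EV_n(X)=a(4-2^{2H})+O(1/n).$$

**Proof.** Let $X^0$ be centered with covariance $R^0$. Its mean-square second derivative at $t>0$ has norm at most $Kt^{H-2}$. So $\|\Delta_hX^0_t\|_2\le Kh^H(h/t)^{2-H}$ for $t\ge h$. Since $\max(s,t)\ge\max(h,|s-t|)$, this gives (A1) with $\beta=2-H$. It also gives $v(t,h)/h^{2H}=a(4-2^{2H})+O((h/t)^{4-2H})$, from which the rest follows. □

The proposition covers the following processes on the whole of $[0,1]$:

- FBM and subfractional Brownian motion, with $a=1$;
- two-parameter FBM with parameters $H_0\in\,]0,1[$ and $K_0\in\,]0,1]$, with $H=H_0K_0$ and $a=2^{1-K_0}$.

Indeed, for $0<p<2$, the kernel $x^p+y^p-(x+y)^p$ is a constant multiple of the covariance $\int_0^\infty(1-e^{-ux})(1-e^{-uy})u^{-1-p}du$; compare Lei and Nualart [12]. The central limit theorem of [3] does not apply to the subfractional and two-parameter processes on $[0,1]$, as noted in [9].

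For Brownian motion, $r$ is piecewise linear with $r(0)=2$, $r(\pm1)=-1$ and $r(x)=0$ for $|x|\ge2$. Hence $\sigma^2=12$, $\kappa^2=16/3$ and $\tau^2=20/3$, and almost surely
$$\limsup_{n\to\infty}\Big(\sqrt n\,(V_n-2)-\sqrt{\tfrac{40}3\log n}-\sqrt{\tfrac{32}3\log\log n}\Big)=0 .$$

Theorems 1 and 3 also apply to the radial restrictions of anisotropic FBM, for which (B1) and (B2) are verified in [3, Section 4]. This includes the case where $L$ is logarithmic.

### 4.2. The exponent $1/2$ is sharp

Let the $\xi_j$ be independent standard normal variables, independent of $B$, and put
$$X_t=B_t+\sum_{j\ge1}2^{-j(H+1/4)}\xi_j\cos(2^j\pi t).$$
The second-order increments of the series have variance $O(h^{2H+1/2})$. So (A2)–(A4) hold, the bound in (A1) holds with $\beta=1/2$, and $\operatorname{Var}Z_n$ is bounded.

For $n=2^j$, the coefficient of $\xi_j^2$ in $Z_n$ is $16(n-1)/n$. Hence $\|Q_n\|\ge8$, and the third cumulant $8\operatorname{tr}Q_n^3$ stays away from $0$. All moments of $Z_n$ are bounded by hypercontractivity [6], so $Z_n$ has no Gaussian limit. Theorem 3 therefore fails at $\beta=1/2$.
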